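\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\hd}{\boldsymbol{h}}
\newcommand{\bd}{\boldsymbol{b}}
\newcommand{\ad}{\boldsymbol{a}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\Hs}{\mathring{H}^1(\R^3)}
\newcommand{\Hv}{\mathring{H}^1(\R^3;\R^3)}
\newcommand{\Hc}{\mathring{H}^1(\mathrm{curl},\R^3)}
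\newcommand{\Hsol}{\mathring{H}^1_{\mathrm{sol}}(\mathrm{curl},\R^3)}
\newcommand{\Lw}{L^2_{\omega}}
\newcommand{\Lww}{L^2_{\omega^{-1}}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Variational principles of micromagnetics]{A short proof of the variational principles of micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Fratta, Muratov, Rybakov and Slastikov that characterizes the stray field energy by one maximum principle and two minimum principles. If the magnetization is the Laplacian of a test field, then both magnetic potentials are test functions, and their properties follow by integration by parts. Such magnetizations are dense, and one passage to the limit gives the whole theorem, including its assertions on the gauge and the square integrability of the potentials. We then recover the $\Gamma$-limit of the energy of curved thin shells from a single estimate of the stray field.

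\medskip
\noindent\textbf{Keywords.} Micromagnetics, stray field, Helmholtz decomposition, Coulomb gauge, $\Gamma$-convergence
\end{abstract}

\maketitle

\section{Introduction}

A magnetized body generates a field in all of space, and this field couples every part of the body to every other. For a ferromagnet occupying $\Omega\subset\R^3$, with magnetization $\m:\Omega\to\Sph$ extended by zero, the dimensionless micromagnetic energy is
\begin{equation}
 \mathcal E(\m)=\frac12\int_\Omega|\nabla\m|^2+\frac Q2\int_\Omega\Phi(\m)-\int_\Omega\hd_{\mathrm a}\cdot\m+\Es(\m).
\end{equation}
The exchange, anisotropy and applied field terms are local. The long-range coupling is carried by the stray field energy
\begin{equation}\label{eq:Es}
 \Es(\m):=-\frac12\int_{\R^3}\hd\cdot\m,
\end{equation}
where $(\hd,\bd)$ is the square integrable solution of
\begin{equation}\label{eq:Maxwell}
 \curl\hd=\boldsymbol0,\qquad \divv\bd=0,\qquad \bd=\hd+\m\qquad\text{in }\R^3.
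\end{equation}

Brown \cite{brown} bounded $\Es$ from below using irrotational trial fields and from above using solenoidal ones. His bounds come from completing a square; see Asselin and Thiele \cite{asselin} and the account in \cite[Section 4.2]{schaffer}. Di Fratta, Muratov, Rybakov and Slastikov \cite[Theorem 2]{DMRS} established three such principles under minimal assumptions: a maximization over scalar potentials, a minimization over gauge classes of vector potentials, and an unconstrained minimization that selects the Coulomb gauge. Their theorem also says that both potentials lie in $H^1$ when $(1+|x|)\m\in L^2$, and it identifies the vector potential within the closure of the solenoidal test fields.

The proof in \cite{DMRS} constructs potentials by the Riesz representation theorem in four different spaces and then compares the results. It rests on a completeness result for a quotient space of distributions and on a structure theorem for its solenoidal subspace \cite[Proposition 1 and Theorem 1]{DMRS}. Parts of the theorem have well-known quick proofs, since $-\hd$ is an orthogonal projection of $\m$ with an explicit Fourier symbol; see, e.g., \cite[Remark 3.8]{kromer} and \cite[Section 3.1]{dumas}. Starting from the projection, one must still construct the potentials and fix their gauge, prove their integrability, approximate the vector potential by solenoidal test fields, and justify the integration by parts behind the third principle.

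Here these tasks are done together. For a smooth compactly supported field $\bpsi$, put
\begin{equation}\label{eq:ansatz}
 \m=-\Delta\bpsi,\qquad u=-\divv\bpsi,\qquad \ad=\curl\bpsi.
\end{equation}
Then $u$ and $\ad$ are the potentials of $\m$, and $\ad$ is already a solenoidal test field. Because $u$ and $\ad$ are test functions, they can be integrated by parts against any competitor, even a distribution of arbitrary growth. It remains to observe that the magnetizations in \eqref{eq:ansatz} are dense. No equation has to be solved, no competitor has to be approximated, and no theory of the homogeneous spaces is needed. The unconstrained principle is obtained for all $\m\in L^2$, without the decay assumption made in \cite{DMRS}.

The ingredients are classical, and our contribution is their arrangement. Formula \eqref{eq:ansatz} is the Stokes--Helmholtz construction. It is used in \cite{DMRS}, with a solution $\bpsi$ of the Poisson equation and Hardy's inequality, to show that the potentials are square integrable. The density of Laplacians of test functions is a standard consequence of Weyl's lemma, familiar from the $L^q$ theory of the Helmholtz decomposition; cf.\ Simader and Sohr \cite{simader}.

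We also shorten the application to thin shells \cite[Theorem 3]{DMRS}, which extends results of Gioia and James \cite{gioia}, Carbou \cite{carbou} and Di Fratta \cite{difratta}. We keep the trial potentials of \cite{DMRS}, up to the choice of cutoff. Using both at once, as in the hypercircle method of Prager and Synge \cite{prager}, replaces the separate upper and lower bounds for the stray field energy by one estimate.

Section \ref{s:setup} fixes the notation and constructs the potentials. Section \ref{s:mag} states the main theorem and completes its proof. Section \ref{s:shell} treats thin shells.

\section{Mathematical setup}\label{s:setup}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\R^3)$, and $\langle\cdot,\cdot\rangle$ for the pairing of $\mathcal D'$ with $\mathcal D=C_c^\infty(\R^3)$. The same symbols serve for vector and matrix fields. With $\omega(x):=(1+|x|^2)^{-1/2}$, the spaces $\Lw$ and $\Lww$ are defined by the norms $\|\omega f\|$ and $\|\omega^{-1}f\|$. They are dual to each other under $\int_{\R^3} fg$, and $\Lww\subset L^2\subset\Lw$. As in \cite{DMRS}, let
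\begin{align*}
 \Hs&:=\{v\in\mathcal D':\nabla v\in L^2\}/\R,\\
 \Hv&:=\{\bphi\in\mathcal D':\nabla\bphi\in L^2\}/\R^3,\\
 \Hc&:=\{\bphi\in\mathcal D':\curl\bphi\in L^2\}/\nabla\mathcal D',
\end{align*}
with norms $\|\nabla v\|$, $\|\nabla\bphi\|$ and $\|\curl\bphi\|$. Classes in the last space are denoted by $[\bphi]$, and $\Hsol$ is the closure in it of the divergence-free test fields. An element of either of the first two spaces is said to lie in $H^1$ if it has a representative in $L^2$.

Besides the identity
\begin{equation}\label{eq:lap}
 -\Delta=\curl\curl-\nabla\divv,
\end{equation}
we use three textbook facts.
\begin{itemize}
\item A harmonic distribution is a smooth function and has the mean value property (Weyl's lemma).
\item For $f\in\mathcal D$ one has Hardy's inequality $\|f/|x|\|\le2\|\nabla f\|$. It follows by testing $|x|^{-2}=\divv(x/|x|^2)$ with $|f|^2$ and using the Cauchy--Schwarz inequality.
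\item A distribution on $\R^3$ with zero gradient is constant, and one with zero curl is a gradient \cite[Chapter II]{schwartz}. This serves only to ensure that the three norms above are definite.
\end{itemize}

\begin{proposition}\label{p:dense}
The only harmonic function in $\Lw$ is zero. Consequently, $\Delta\mathcal D$ is dense in $L^2$ and in $\Lww$.
\end{proposition}

\begin{proof}
If $f\in\Lw$ is harmonic and $x\in\R^3$, the mean value property gives
\[
 |f(x)|\le|B_R|^{-1}\,\|\omega f\|\,\|\omega^{-1}\|_{L^2(B_R(x))}=O(R^{-1/2})\qquad\text{as }R\to\infty,
\]
so $f=0$. A continuous linear functional on $L^2$ or $\Lww$ that vanishes on $\Delta\mathcal D$ is given by a harmonic $f\in\Lw$, and is therefore zero.
\end{proof}

\begin{proposition}\label{p:pot}
For every $\m\in L^2(\R^3;\R^3)$ there are a function $u$ and a vector field $\ad$ with $\nabla u,\nabla\ad\in L^2$ and $[\ad]\in\Hsol$ such that
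\begin{gather}
 \m=\nabla u+\curl\ad,\qquad\divv\ad=0,\label{eq:dec}\\
 \|\m\|^2-\|\nabla u\|^2=\|\curl\ad\|^2=\|\nabla\ad\|^2,\label{eq:pyth}
\end{gather}
and
\begin{alignat}{2}
 (\nabla u,\nabla v)&=(\m,\nabla v)&\qquad&\forall v\in\Hs,\label{eq:w1}\\
 (\curl\ad,\curl\bphi)&=(\m,\curl\bphi)&&\forall[\bphi]\in\Hc,\label{eq:w2}\\
 (\nabla\ad,\nabla\bphi)&=(\m,\curl\bphi)&&\forall\bphi\in\Hv.\label{eq:w3}
\end{alignat}
If $\m\in\Lww$, they can be chosen so that, in addition,
\begin{equation}\label{eq:L2}
 \|u\|^2+\|\ad\|^2\le4\,\bigl\||x|\m\bigr\|^2.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Laplacians of test fields.} Let $\m,u,\ad$ be given by \eqref{eq:ansatz} with $\bpsi\in\mathcal D$. Then \eqref{eq:dec} holds by \eqref{eq:lap}, and $-\Delta\ad=\curl\m$. Since $\m,u,\ad\in\mathcal D$, the definition of the distributional derivative gives
\begin{align*}
 (\m-\nabla u,\nabla v)&=-\langle v,\divv\curl\ad\rangle=0,\\
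 (\m-\curl\ad,\curl\bphi)&=\langle\bphi,\curl\nabla u\rangle=0,\\
 (\nabla\ad,\nabla\bphi)&=\langle\bphi,-\Delta\ad\rangle=(\m,\curl\bphi).
\end{align*}
These are \eqref{eq:w1}--\eqref{eq:w3}, and the choice $v=u$, $\bphi=\ad$ yields \eqref{eq:pyth}. Finally, pairing $\nabla u+\curl\ad=-\Delta\bpsi=\m$ with $\bpsi$ and applying Hardy's inequality, we find
\[
 \|u\|^2+\|\ad\|^2=\|\nabla\bpsi\|^2=(\m,\bpsi)\le2\,\bigl\||x|\m\bigr\|\,\|\nabla\bpsi\|,
\]
which implies \eqref{eq:L2}.

\smallskip\noindent
\textbf{Step 2. Passage to the limit.} By Proposition \ref{p:dense}, there are $\bpsi_k\in\mathcal D$ with $\m_k:=-\Delta\bpsi_k\to\m$ in $L^2$. Let $u_k,\ad_k$ be the corresponding potentials. Applied to $\bpsi_k-\bpsi_l$, identity \eqref{eq:pyth} shows that $\nabla u_k$ and $\nabla\ad_k$ are Cauchy in $L^2$. By Hardy's inequality, $u_k$ and $\ad_k$ converge in $\Lw$ to some $u$ and $\ad$, and so $\nabla u_k\to\nabla u$ and $\nabla\ad_k\to\nabla\ad$ in $L^2$. Hence \eqref{eq:dec}--\eqref{eq:w3} pass to the limit. Each $\ad_k$ is a divergence-free test field, so $[\ad]\in\Hsol$. If $\m\in\Lww$, we choose $\m_k\to\m$ in $\Lww$, and \eqref{eq:L2} passes to the limit by Fatou's lemma.
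\end{proof}

\section{Magnetostatics}\label{s:mag}

The three principles involve the functionals
\begin{align*}
 \mathcal W(\m,v)&:=(\m,\nabla v)-\tfrac12\|\nabla v\|^2,\\
 \mathcal V_{\mathrm{curl}}(\m,[\bphi])&:=\tfrac12\|\curl\bphi-\m\|^2,\\
 \mathcal V(\m,\bphi)&:=\tfrac12\|\nabla\bphi\|^2+\tfrac12\|\m\|^2-(\m,\curl\bphi).
\end{align*}
The following is \cite[Theorem 2]{DMRS}, with part (iv) extended from $\Lww$ to $L^2$.

\begin{theorem}\label{t:main}
Every $\m\in L^2(\R^3;\R^3)$ has the following properties.
\begin{enumerate}[(i)]
\item There is exactly one $u_{\m}\in\Hs$ for which $\hd_{\m}:=-\nabla u_{\m}$ and $\bd_{\m}:=\hd_{\m}+\m$ solve \eqref{eq:Maxwell} in $L^2\times L^2$. It is the only maximizer in
\[
 \Es(\m)=\max_{v\in\Hs}\mathcal W(\m,v).
\]
If $\m\in\Lww$, then $u_{\m}\in H^1(\R^3)$.

\item There is exactly one $[\ad_{\m}]\in\Hc$ for which $\bd'_{\m}:=\curl\ad_{\m}$ and $\hd'_{\m}:=\bd'_{\m}-\m$ solve \eqref{eq:Maxwell} in $L^2\times L^2$. It is the only minimizer in
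\[
 \Es(\m)=\min_{[\bphi]\in\Hc}\mathcal V_{\mathrm{curl}}(\m,[\bphi]).
\]
If $\m\in\Lww$, then $[\ad_{\m}]$ contains exactly one divergence-free field $\ad^\star_{\m}\in L^2$. This field lies in $H^1(\R^3;\R^3)$. It is the only solution in $\Hv$ of
\begin{equation}\label{eq:poisson}
 -\Delta\ad^\star_{\m}=\curl\m\qquad\text{in }\mathring H^{-1}(\R^3;\R^3):=\Hv',
\end{equation}
and its class is the only solution in $\Hsol$ of
\begin{equation}\label{eq:sol}
 (\curl\ad^\star_{\m},\curl\bphi)=(\m,\curl\bphi)\qquad\forall[\bphi]\in\Hsol.
\end{equation}

\item One has $\hd_{\m}=\hd'_{\m}$, $\bd_{\m}=\bd'_{\m}$ and $\Es(\m)=\frac12\|\hd_{\m}\|^2$.

\item One has
\[
 \Es(\m)=\min_{\bphi\in\Hv}\mathcal V(\m,\bphi).
\]
The minimizer is unique and is a divergence-free representative of $[\ad_{\m}]$. If $\m\in\Lww$, it equals $\ad^\star_{\m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $u,\ad$ from Proposition \ref{p:pot}, and set $u_{\m}:=u$ and $\ad_{\m}:=\ad^\star_{\m}:=\ad$.

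\smallskip\noindent
\textbf{Step 1. Existence.} By \eqref{eq:dec}, the pairs in (i) and (ii) both equal $(-\nabla u,\curl\ad)$ and solve \eqref{eq:Maxwell}, and $\ad$ is divergence-free. Equation \eqref{eq:poisson} is \eqref{eq:w3}, and $[\ad]\in\Hsol$ solves \eqref{eq:sol} by \eqref{eq:w2}. If $\m\in\Lww$, then $u,\ad\in H^1$ by \eqref{eq:L2}.

\smallskip\noindent
\textbf{Step 2. Uniqueness.} An $L^2$ field with zero curl and zero divergence is harmonic by \eqref{eq:lap}, so it vanishes by Proposition \ref{p:dense}. Hence \eqref{eq:Maxwell} has only one solution in $L^2\times L^2$, and this solution determines $u_{\m}$ and $[\ad_{\m}]$. For the same reason, $[\ad_{\m}]$ contains at most one divergence-free $L^2$ field. For \eqref{eq:poisson} and \eqref{eq:sol}, testing the difference of two solutions with itself shows that it has norm zero.

\smallskip\noindent
\textbf{Step 3. The energy.} By \eqref{eq:Es} and \eqref{eq:w1}, we have $\Es(\m)=\frac12(\m,\nabla u)=\frac12\|\nabla u\|^2$, which finishes (iii). Now substitute \eqref{eq:w1}--\eqref{eq:w3} for the linear terms of the three functionals, complete the squares and use \eqref{eq:pyth}:
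\begin{align*}
 \mathcal W(\m,v)&=\Es(\m)-\tfrac12\|\nabla(v-u)\|^2,\\
 \mathcal V_{\mathrm{curl}}(\m,[\bphi])&=\Es(\m)+\tfrac12\|\curl(\bphi-\ad)\|^2,\\
 \mathcal V(\m,\bphi)&=\Es(\m)+\tfrac12\|\nabla(\bphi-\ad)\|^2.
\end{align*}
This proves the three principles and identifies their unique optimizers.
\end{proof}

\begin{remark}
The space $\Hsol$ is all of $\Hc$. Indeed, given $[\bphi]\in\Hc$, apply Proposition \ref{p:pot} to $\m=\curl\bphi$. Testing \eqref{eq:w2} with $\bphi-\ad$ gives $[\bphi]=[\ad]$.
\end{remark}

\begin{remark}
For all $v\in\Hs$ and $[\bphi]\in\Hc$ one has the Prager--Synge type estimate
\begin{equation}\label{eq:PS}
 \|\nabla u_{\m}-\nabla v\|\le\|\m-\nabla v-\curl\bphi\|.
\end{equation}
Indeed, by the uniqueness in (i), the magnetization $\m-\nabla v-\curl\bphi$ has scalar potential $u_{\m}-v$, and \eqref{eq:pyth} applies to it.
\end{remark}

\section{Micromagnetics of curved thin shells}\label{s:shell}

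Let $S\subset\R^3$ be a compact $C^2$ surface without boundary, with unit normal $\n$, and let $\M:=S\times(-1,1)$. By the tubular neighborhood theorem, we may fix $\delta>0$ so small that, for $0<\eps\le2\delta$, the map
\[
 \Psi_\eps(\xi,t):=\xi+\eps t\,\n(\xi)
\]
is a $C^1$ diffeomorphism of $\M$ onto an open set $\Omega_\eps$. From now on $\eps<\delta$. For $f$ defined on $\M$, let $T_\eps f$ equal $f\circ\Psi_\eps^{-1}$ in $\Omega_\eps$ and zero elsewhere. Functions on $S$ are regarded as functions on $\M$ that do not depend on $t$.

The differential of $\Psi_\eps$ sends $\partial_t$ to $\eps\n$ and stretches the principal directions of $S$ by the factors $1+\eps t\kappa_i$, where $\kappa_1,\kappa_2$ are the principal curvatures. Therefore
\begin{align}
 \frac1\eps\|T_\eps f\|^2&=(1+O(\eps))\int_{\M}|f|^2,\label{eq:cv0}\\
 \frac1\eps\int_{\Omega_\eps}|\nabla T_\eps f|^2&=(1+O(\eps))\int_{\M}\Bigl(|\nabla_\xi f|^2+\frac1{\eps^2}|\partial_tf|^2\Bigr),\label{eq:cv1}
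\end{align}
uniformly in $f$, with factors $1+O(\eps)$ bounded away from zero. On $H^1(\M;\Sph)$ define
\begin{align*}
 \mathcal F_\eps(\m)&:=\frac1{2\eps}\int_{\Omega_\eps}|\nabla T_\eps\m|^2+\frac1\eps\Es(T_\eps\m),\\
 \mathcal F(\m)&:=\begin{cases}\displaystyle\frac12\int_{\M}\bigl(|\nabla_\xi\m|^2+(\m\cdot\n)^2\bigr)&\text{if }\partial_t\m=\boldsymbol0,\\[1ex]+\infty&\text{otherwise.}\end{cases}
\end{align*}
The next result is \cite[Theorem 3]{DMRS}.

\begin{theorem}\label{t:shell}
Let $\eps\to0$.
\begin{enumerate}
\item Any sequence with $\mathcal F_\eps(\m_\eps)\le C$ has a subsequence that converges weakly in $H^1$ to an element of $H^1(\M;\Sph)$.
\item In the weak topology of $H^1(\M;\Sph)$, the functionals $\mathcal F_\eps$ are equi-coercive and $\Gamma$-converge to $\mathcal F$.
\item Any sequence of minimizers of $\mathcal F_\eps$ has a subsequence that converges strongly in $H^1(\M;\Sph)$ to a minimizer of $\mathcal F$.
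\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The stray field.} We claim that if $\m_\eps\to\m_0$ in $L^2(\M)$ and $\m_0$ does not depend on $t$, then
\begin{equation}\label{eq:stray}
 \frac1\eps\Es(T_\eps\m_\eps)\to\frac12\int_{\M}(\m_0\cdot\n)^2.
\end{equation}
On $\Omega_{2\delta}$ define $C^1$ maps $\pi$ and $d$ by $\pi(\xi+s\n(\xi)):=\xi$ and $d(\xi+s\n(\xi)):=s$, so that $\nabla d=\n\circ\pi$. The truncation $d_\eps:=\max\{-\eps,\min\{d,\eps\}\}$ satisfies $|d_\eps|\le\eps$ and $\nabla d_\eps=T_\eps\n$ a.e. Fix $\zeta\in C_c^\infty(\Omega_{2\delta})$ equal to $1$ on $\Omega_\delta$. Given $\w\in C^1(S;\R^3)$, put
\[
 p:=\zeta\,\bigl((\w\cdot\n)\circ\pi\bigr),\qquad \q:=\zeta\,\bigl((\w\times\n)\circ\pi\bigr).
\]
Extended by zero, $d_\eps p$ and $d_\eps\q$ lie in $H^1$, and
\begin{align*}
 \nabla(d_\eps p)&=T_\eps\bigl((\w\cdot\n)\n\bigr)+d_\eps\nabla p,\\
 \curl(d_\eps\q)&=T_\eps\bigl(\n\times(\w\times\n)\bigr)+d_\eps\curl\q.
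\end{align*}
The first terms on the right add up to $T_\eps\w$, and the second terms are $O(\eps)$ in $L^2$. Hence \eqref{eq:PS} gives
\[
 \bigl\|\nabla u_{T_\eps\m_\eps}-T_\eps\bigl((\w\cdot\n)\n\bigr)\bigr\|\le\|T_\eps(\m_\eps-\w)\|+C_{\w}\,\eps.
\]
Dividing by $\sqrt\eps$ and using \eqref{eq:cv0}, we obtain
\[
 \limsup_{\eps\to0}\Bigl|\eps^{-1/2}\|\nabla u_{T_\eps\m_\eps}\|-\|\w\cdot\n\|_{L^2(\M)}\Bigr|\le\|\m_0-\w\|_{L^2(\M)}.
\]
Letting $\w\to\m_0$ in $L^2(S)$ proves \eqref{eq:stray}, in view of Theorem \ref{t:main}(iii).

\smallskip\noindent
\textbf{Step 2. Compactness and the $\Gamma$-limit.} Suppose that $\mathcal F_\eps(\m_\eps)\le C$. Since $\Es\ge0$ and $|\m_\eps|=1$, formula \eqref{eq:cv1} bounds $\m_\eps$ in $H^1(\M)$ in terms of $C$ and $S$, and gives $\|\partial_t\m_\eps\|_{L^2(\M)}=O(\eps)$. By Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\m_0$ with $|\m_0|=1$ and $\partial_t\m_0=\boldsymbol0$. This proves (1) and equi-coercivity. As the weak topology is metrizable on bounded sets, $\Gamma$-convergence may now be checked on sequences \cite[Chapter 8]{dalmaso}.

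For the liminf inequality it suffices to consider sequences of bounded energy. For these it follows from \eqref{eq:cv1}, \eqref{eq:stray} and the weak lower semicontinuity of $\int_{\M}|\nabla_\xi\m|^2$. If $\mathcal F(\m)<\infty$, the same two formulas give $\mathcal F_\eps(\m)\to\mathcal F(\m)$, so the constant sequence is a recovery sequence. This proves (2).

\smallskip\noindent
\textbf{Step 3. Minimizers.} Minimizers $\m_\eps$ have bounded energy, by comparison with a constant field. Pass to a subsequence with weak limit $\m_0$. Whenever $\mathcal F(\m)<\infty$, Step 2 gives
\[
 \mathcal F(\m_0)\le\liminf_{\eps\to0}\mathcal F_\eps(\m_\eps)\le\limsup_{\eps\to0}\mathcal F_\eps(\m_\eps)\le\lim_{\eps\to0}\mathcal F_\eps(\m)=\mathcal F(\m).
\]
Thus $\m_0$ minimizes $\mathcal F$, and the choice $\m=\m_0$ shows that $\mathcal F_\eps(\m_\eps)\to\mathcal F(\m_0)$. Subtracting \eqref{eq:stray} and using \eqref{eq:cv1}, we get $\limsup_{\eps\to0}\|\m_\eps\|_{H^1(\M)}\le\|\m_0\|_{H^1(\M)}$. The convergence is therefore strong.
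\end{proof}

\end{document}
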